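\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{mytheorem}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\Bif}{\mathrm{Bif}}
\newcommand{\wa}{\mathbf a}
\newcommand{\orc}{\mathcal L_+}

\begin{document}

\title{Germs of bifurcation diagrams on the Klein bottle\\ and other closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all closed surfaces on which locally generic one-parameter families of vector fields have infinitely many non-equivalent germs of bifurcation diagrams: the only exceptions are the sphere and the projective plane, where there are two germs. Infinitely many germs were previously known on surfaces that contain a handle. For the Klein bottle we give the complete list of germs. They are countable sets encoded by periodic words, and a word occurs exactly when its two kinds of accumulation points are equally numerous. On the three surfaces without a handle, the bifurcation diagram is stable under perturbation for an open and dense set of families.
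\end{abstract}

\section{Introduction}

A cycle $\gamma$ of a vector field on a closed connected surface $M$ is \emph{parabolic} if its Poincar\'e map has the form $x\mapsto x+cx^2+\dots$ with $c\ne0$. It attracts from one side and repels from the other. If $\gamma$ does not separate $M$, a trajectory may unwind from $\gamma$, travel around the surface, and wind onto $\gamma$ again. We then call the cycle \emph{homoclinic}. This is impossible on the sphere and the projective plane, where every two-sided simple closed curve separates, and it is possible on all other surfaces. When a homoclinic parabolic cycle disappears, a whole scenario of secondary bifurcations is repeated infinitely many times. We use this repetition to study bifurcation diagrams.

The \emph{bifurcation diagram} $\Bif(V)$ of a one-parameter family $V=\{v_\theta\}$ consists of those $\theta$ for which $v_\theta$ fails to be structurally stable. We consider germs of this set at its own points. Diagrams are compared up to homeomorphisms of the parameter segment, and germs up to local homeomorphisms of the line. Let us say that a germ is \emph{robust on $M$} if there is a nonempty open set of families on $M$ each of which has this germ at some interior point of the parameter segment.

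V.~Arnold conjectured that, for a fixed number of parameters, generic families on the sphere have finitely many germs of bifurcation diagrams~\cite{AAIS}. This fails for three parameters~\cite{KS} and for two~\cite{I21}. For one parameter it is true: by \cite{IS,GIS,St}, the germ is a point or a monotone sequence with its limit. The sequence comes from the sparkling saddle connections of Malta and Palis~\cite{MP}. I.~Shilin~\cite[Theorem~1]{Sh} proved that there are infinitely many robust germs on every closed surface except, possibly, the sphere, the projective plane, and the Klein bottle. His germs contain Cantor sets. They are produced by the class $\orc(M)$ of fields that have a two-sided loop of a saddle with negative trace, such that the other unstable separatrix of the saddle winds onto the loop and a neighborhood of the unstable manifold is a handle (a torus without a disk). Since a handle does not embed in the Klein bottle or the projective plane, this mechanism says nothing about these two surfaces. We settle both cases.

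\begin{defin}
A \emph{block} of type $\bullet$ is a point of the line. A block of type $L$ (respectively $R$) is a strictly increasing (respectively decreasing) convergent sequence together with its limit. Let $\wa$ be a finite word in the letters $\bullet,L,R$. In each interval $(-\frac1n,-\frac1{n+1})$, $n\ge1$, place from left to right blocks with disjoint convex hulls whose types spell $\wa$, and add the origin. Denote this set by $K(\wa)$ and its germ at the origin by $\Gamma(\wa)$. The word is \emph{balanced} if it contains as many letters $L$ as letters $R$.
\end{defin}

The two germs seen on the sphere are $\Gamma(\varnothing)$ and $\Gamma(\bullet)$.

\begin{mytheorem}\label{thm:real}
Let $M$ be a closed connected surface other than the sphere and the projective plane. Then $\Gamma(\wa)$ is robust on $M$ for every balanced word $\wa$. In particular, the pairwise non-equivalent germs $\Gamma(L\bullet^kR)$, $k\ge0$, are robust on $M$.
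\end{mytheorem}

These germs are countable, so even on surfaces with a handle they differ from those of~\cite{Sh}. To prove the theorem, we attach to a parabolic cycle a \emph{limit family}, in which the passage through the place of the vanished cycle is replaced by a rotation of the circle. We show that one period of the limit family determines the germ, and then design a limit family with a prescribed word.

The reduction of the passage to a rotation is classical \cite{NPT,IYa,GIS}; we prove a version that is uniform in the family. The case of a Klein bottle filled by a parabolic cycle and its homoclinic trajectories was studied by V.~Medvedev~\cite{Me} and A.~Borisyuk~\cite{Bo}. There are no saddles in that setting, and hence no letters $L$ and $R$. The use of Cherry cells to add isolated bifurcation values, and the surgery that changes the surface, are borrowed from~\cite{Sh}.

The second theorem shows that the first cannot be improved on surfaces without a handle.

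\begin{mytheorem}\label{thm:class}
Let $M$ be the sphere, the projective plane, or the Klein bottle. There is an open and dense set of one-parameter families $V$ on $M$ with the following properties. All families close to $V$ have bifurcation diagrams equivalent to $\Bif(V)$. Every germ of $\Bif(V)$ is $\Gamma(\wa)$ for a balanced word $\wa$. On the sphere and the projective plane, only $\Gamma(\varnothing)$ and $\Gamma(\bullet)$ occur.
\end{mytheorem}

\begin{cor}
The sphere and the projective plane have exactly two robust germs, and every other closed connected surface has infinitely many. The robust germs on the Klein bottle are exactly the germs $\Gamma(\wa)$ with $\wa$ balanced.
\end{cor}

The spherical case of Theorem~\ref{thm:class} is known \cite{IS,GIS,St}. The balance condition comes from counting the groups into which the cycles divide the saddles: each $L$ creates a group, and each $R$ merges two. Along the way we treat the orientation-reversing analogue of the class $\orc(M)$, which was left aside in~\cite{Sh}. Its bifurcation diagram turns out to be a sequence with its limit.

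We do not obtain a complete list for surfaces with a handle, and we do not know whether the set of robust germs can be uncountable there. The continuum of classes found in~\cite{Sh2} for nonsingular flows on the torus concerns weak equivalence of families, not equivalence of their diagrams.

\section{Families of vector fields on surfaces}

Fields and families are $C^\infty$-smooth, the parameter runs over a segment, and closeness is understood in the $C^\infty$-topology. We use the following standard facts \cite{PM,ABZh}. A trajectory is \emph{nontrivially recurrent} if it is neither a singular point nor a cycle and lies in one of its own limit sets. If a field has finitely many singular points and no such trajectories, then each of its limit sets is a singular point, a cycle, or a polycycle. If, moreover, all singular points and cycles are hyperbolic and there are no separatrix connections, the field is Morse--Smale. Morse--Smale fields are structurally stable and form an open set. There are no nontrivially recurrent trajectories on the sphere, the projective plane, and the Klein bottle; for the last surface, see~\cite{Ma}.

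\begin{defin}\label{def:qg}
A field is \emph{quasi-generic} if it has no nontrivially recurrent trajectories and has exactly one of the following degeneracies:
\begin{itemize}
\item[(a)] a saddle-node of multiplicity two;
\item[(b)] a weak focus with nonzero first Lyapunov coefficient, or a cycle with multiplier $-1$ such that the square of the Poincar\'e map has a nonzero cubic term;
\item[(c)] a connection between two different hyperbolic saddles;
\item[(d)] a loop of a hyperbolic saddle with nonzero trace;
\item[(e)] a parabolic cycle.
\end{itemize}
All other singular points and cycles must be hyperbolic, and there must be no other separatrix connections; the three separatrices of a saddle-node are counted too. A family is \emph{nondegenerate} if its two end fields are Morse--Smale and each of its fields is either Morse--Smale or quasi-generic with a transversally unfolded degeneracy.
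\end{defin}

Each non-Morse--Smale field in the diagrams computed below has at least one of the degeneracies (a)--(e), and it is classical that such a field is structurally unstable. So we may regard $\Bif(V)$ as the set of non-Morse--Smale parameter values.

\begin{thm}[J.~Sotomayor, {\cite[Theorem~2]{S}}]\label{thm:sot}
On the sphere, the projective plane, and the Klein bottle, nondegenerate families are dense.\footnote{The theorem in \cite{S} says that a generic family on a compact surface contains only Kupka--Smale fields and transversally unfolded quasi-generic fields. On our three surfaces, Kupka--Smale fields are Morse--Smale. The paper \cite{S} works in finite smoothness, but the transversality argument is the same for $C^\infty$-families. The degeneracies (a)--(e) lie on countably many hypersurfaces, more complicated or simultaneous ones lie in countably many submanifolds of codimension two, and Sard's theorem is applied to shifts of the family by smooth fields.}
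\end{thm}

By a hyperbolic attractor we mean a hyperbolic sink or a hyperbolic attracting cycle; hyperbolic repellers are defined similarly. Let $Z(v)$ be the compact set of points that tend neither to a hyperbolic attractor of $v$ in the future nor to a hyperbolic repeller in the past. For a quasi-generic field, it consists of the hyperbolic saddles, the degenerate object, and the trajectories both of whose limit sets are among these.

\begin{lem}\label{lem:loc}
Let $U$ be a neighborhood of $Z(v)$, and let $O$ be an open set that meets every trajectory in $Z(v)$ other than the hyperbolic saddles. If $w$ is close enough to $v$, then each trajectory of $w$
\begin{enumerate}
\item is the continuation of a hyperbolic saddle of $v$, or
\item tends to the continuation of a hyperbolic attractor of $v$ in the future, or to that of a hyperbolic repeller in the past, or
\item lies in $U$ and meets $O$.
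\end{enumerate}
\end{lem}

\begin{proof}
The complement of any open neighborhood of $Z(v)$ is covered by finitely many compact subsets of basins, and these stay in the corresponding basins after a small perturbation. Hence trajectories that are not of type~2 lie arbitrarily close to $Z(v)$ when $w$ is close to $v$. Suppose that fields $w_n\to v$ have trajectories of none of the three types. For large $n$ these miss $O$, and a subsequence of their closures converges to a connected invariant subset of $Z(v)\setminus O$. This subset is a hyperbolic saddle. But the only trajectory of $w_n$ that stays near such a saddle is its continuation.
\end{proof}

In particular, alternative~3 holds for all separatrix connections and nontrivially recurrent trajectories of $w$, and for all its cycles that do not continue hyperbolic cycles of $v$. We call trajectories of these three kinds \emph{new}.

\section{Proof of Theorem~\ref{thm:real}}

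\subsection{Tame families}

Call a quasi-generic field $v$ \emph{elementary} if it has no homoclinic parabolic cycle and $\pm v\notin\orc(M)$. A nondegenerate family is \emph{tame} if all its quasi-generic fields are elementary. The following proposition holds on any closed surface and is proved in Section~\ref{sect:elem}.

\begin{prop}\label{prop:elem}
Let $V$ transversally unfold an elementary field at $\theta_0$. There is a letter with the following property. Let $\Theta$ be a sufficiently small segment around $\theta_0$ whose endpoints are not in $\Bif(V)$. Then for all $W$ close to $V$, the set $\Bif(W)\cap\Theta$ is a block of this type, and no field $w_\theta$, $\theta\in\Theta$, has a homoclinic parabolic cycle.

The letter differs from $\bullet$ in exactly two cases: the degeneracy is a parabolic cycle onto which separatrices wind from both sides, or it is a loop onto which a separatrix winds. In these cases the sequence lies on the side of $\theta_0$ opposite to the one where the degenerate curve turns into hyperbolic cycles.
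\end{prop}

It follows by compactness that the diagram of a tame family $V$ has finitely many accumulation points. Surround them by small disjoint segments, and then do the same with the finitely many remaining points of the diagram. The types of the blocks in these segments form a word, which we call \emph{a word of $V$}. Outside the segments the fields are Morse--Smale. Therefore \emph{the diagram of every family close to $V$ consists of blocks that spell the same word}.

\subsection{The limit family of a parabolic cycle}\label{sect:limit}

Let $V$ transversally unfold, at $\theta=0$, a quasi-generic field $v_0$ with a parabolic cycle $\gamma$. Take a narrow annulus $A\supset\gamma$ whose boundary circles are transverse to $v_0$. Trajectories enter $A$ through the circle $C^-$ and leave through $C^+$. A family $W$ close to $V$ has a parabolic cycle in $A$ for a unique value $\theta_W$ near $0$. On one side of $\theta_W$ there are two hyperbolic cycles in $A$. On the other side all trajectories cross $A$ and define a \emph{transit map} $C^-\to C^+$.

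On the first side, and at $\theta_W$ itself, no trajectory crosses $A$. Lemma~\ref{lem:loc} with $O=\operatorname{int}A$ then shows that the only new trajectories are the cycles in $A$. So the fields on this side are Morse--Smale, and the field at $\theta_W$ is quasi-generic. The other side is described by the next proposition, proved in Section~\ref{sect:pass}.

\begin{prop}\label{prop:pass}
There are coordinates $y\in\RR/\ZZ$ on $C^-$ and $C^+$, depending only on $V|_A$, with the following property. For each $W$ close to $V$, the values of $\theta$ near $\theta_W$ at which the transit map is defined have a smooth monotone parametrization $\theta_W(\tau)$, $\tau\ge\tau_*$. It depends continuously on $W$, and $\theta_W(\tau)\to\theta_W$ as $\tau\to+\infty$. As $W\to V$ and the integer $n$ tends to $+\infty$, the function $\theta_W(\tau+n)$ tends to zero, and the transit map of $W$ at the value $\theta_W(\tau+n)$ tends to
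\[
y\mapsto y+\tau .
\]
The convergence is $C^\infty$ in $(y,\tau)$ for bounded $\tau$.
\end{prop}

\begin{defin}
The \emph{limit family} $\{v^\tau\}_{\tau\in\RR}$ is a smooth family that coincides with $v_0$ outside $A$, and for which all trajectories cross $A$ with transit map $y\mapsto y+\tau$.
\end{defin}

If all trajectories cross $A$, then changing the field inside $A$ while keeping this property and the transit map gives a smoothly orbitally equivalent field. In particular, $v^\tau$ and $v^{\tau+1}$ are equivalent.

\begin{prop}\label{prop:germ}
Suppose that the limit family is tame on some segment $[\tau_0,\tau_0+1]$ and has a word $\wa$ there. Then there are arbitrarily small segments $\Theta$ around $0$ such that, for all $W$ close to $V$, the endpoints of $\Theta$ are not in $\Bif(W)$ and the set $\Bif(W)\cap\Theta$ is equivalent to $K(\wa)$, with $\theta_W$ corresponding to the origin. In particular, $\Gamma(\wa)$ is robust on $M$.
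\end{prop}

\begin{proof}
Consider the family $\tau\mapsto w_{\theta_W(\tau+n)}$, $\tau\in[\tau_0,\tau_0+1]$. We change it inside $A$ as follows. Keep the field in collars of $C^\pm$, and between the collars insert the suspension of the straight-line isotopy from the identity to the lift of the transit map that is close to $y+\tau$. The transit map, and hence the diagram, stay the same. We may assume that the limit family is built in the same way.

By Proposition~\ref{prop:pass}, the modified family tends to the limit family as $W\to V$ and $n\to\infty$. So its diagram spells $\wa$ for all $W$ close to $V$ and all $n\ge n_0$. These parameter segments fill a punctured one-sided neighborhood of $\theta_W$, and the fields on the other side of $\theta_W$ are Morse--Smale. Take $\theta_V(\tau_0+n_0)$ as one endpoint of $\Theta$. It is a Morse--Smale value, and the point $\theta_W(\tau_0+n_0)$ is close to it, so the diagram of $W$ has no points between the two.
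\end{proof}

Limit families have a special form, so Theorem~\ref{thm:sot} does not apply to them. Its substitute is proved in Section~\ref{sect:gen}.

\begin{prop}\label{prop:gen}
An arbitrarily small perturbation of $V$, supported outside $A$ and near $\theta=0$, gives the following. Each field $v^\tau$ has at most one non-hyperbolic cycle or saddle connection. This degeneracy is one of those in Definition~\ref{def:qg} and is unfolded transversally in $\tau$. Only countably many fields $v^\tau$ have a degeneracy.
\end{prop}

\subsection{An annulus with bands}

Start with a parallel flow that crosses an annulus $Y$. A \emph{plug} is a flow box into which we have put a sink, a source, and two saddles, arranged as in the system $\dot x=x^2+y^2-1$, $\dot y=xy$. The trajectories that enter between the stable separatrices of the two saddles go to the sink. Those that exit between the unstable separatrices come from the source. We make the traces of the saddles negative and insert $m\ge1$ plugs side by side.

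Denote the entrance circle of $Y$ by $C^+$ and its exit circle by $C^-$. The map $f$ from $C^+$ to $C^-$ along trajectories is now defined on $m$ open arcs $I_j$ with disjoint closures, and takes them to arcs $J_j$. We call the strip between $I_j$ and $J_j$ the $j$th \emph{band}. Each side of a band is formed by a stable and an unstable separatrix of a saddle. The other two separatrices of this saddle come from a source and go to a sink. Since the traces are negative, $f$ extends to a $C^1$-map of each closed arc $\bar I_j$.

We also need \emph{marked points}. As in~\cite{Sh}, put a Cherry cell, consisting of a saddle and a source, into the basin of a sink. Both unstable separatrices of the saddle go to the sink, one stable separatrix comes from the source, and the other crosses $C^+$ outside the arcs $\bar I_j$. This crossing is a marked point of $C^+$. Time-reversed cells give marked points of $C^-$, which lie on unstable separatrices.

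Finally, take an annulus $A=\{|x|\le1,\ \varphi\in\RR/\ZZ\}$ with the family
\[
\dot\varphi=1,\qquad \dot x=x^2+\theta\chi(x),
\]
where $\chi\ge0$ equals $1$ near $x=0$ and vanishes near $x=\pm1$. Glue it to $Y$ along $C^\pm$. We get a family $V$ as in Section~\ref{sect:limit}. The gluing diffeomorphisms are arbitrary. So, in the coordinates of Proposition~\ref{prop:pass}, we may place the arcs and the marked points as we like, subject only to their cyclic order. By shrinking $J_j$ we can make $|f'|$ as small as we like on $I_j$. The surface is the torus if $f$ preserves the orientation in these coordinates, and the Klein bottle if $f$ reverses it.

\subsection{Required bifurcation diagrams on the torus and the Klein bottle}

Let $\wa$ be a balanced word with $p\ge1$ letters $L$ and $q$ letters $\bullet$. A cyclic shift does not change $\Gamma(\wa)$. So we may assume that every initial subword has at least as many letters $L$ as letters $R$. Match each $L$ with a later $R$ so as to form $p$ disjoint pairs.

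We use $m=p$ bands on the torus and $m=2p$ bands on the Klein bottle. Choose \emph{sites} $z_1<\dots<z_{m+q}$ in $[0,1)$ such that the differences $z_j-z_k$, $j\ne k$, are pairwise distinct modulo $1$. All arcs and marked points will lie in very small neighborhoods of the sites. Then the rotation by $\tau$ acts in one of two ways. If $\tau$ is in a small arc $T$ around $0$, it can take the neighborhood of a site only to the neighborhood of the same site. If $\tau\notin T$, it joins at most one ordered pair of sites, and these two sites are different.

\emph{On the torus}, put both $I_j$ and $J_j$ near $z_j$, and set $\psi_j(\tau)=z_j+\tau$.

\emph{On the Klein bottle}, write $j'=2p+1-j$, and put $I_j$ near $z_j$ and $J_j$ near $z_{j'}$; this reverses the cyclic order. For $j\le p$, first fix the band with number $j'$ so that $z_{j'}\in I_{j'}$, $f(z_{j'})=z_j$, and $|f'|<1/2$ on $\bar I_{j'}$. Set
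\[
\psi_j(\tau)=f(z_{j'}+\tau)+\tau .
\]
In both cases $\psi_j$ is increasing and $\psi_j(0)=z_j$.

Now take a small $\eta>0$. On the Klein bottle we require that, for $|\tau|\le\eta$, the point $z_{j'}+\tau$ lie in $I_{j'}$ and the endpoints of $J_{j'}+\tau$ lie outside $\psi_j([-\eta,\eta])$. Assign to the consecutive letters of $\wa$ increasing numbers in $(-\eta,\eta)$. Let $\alpha_j<\beta_j$ be the numbers of the $j$th pair, and let $\mu_i$ be the number of the $i$th letter $\bullet$. For $j\le p$ set
\[
I_j=\bigl(\psi_j(\alpha_j),\psi_j(\beta_j)\bigr),
\]
and let $J_j$ be an extremely short arc around its site, so that $|f'|<1/2$ on $\bar I_j$. Mark the points $z_{m+i}\in C^-$ and $z_{m+i}+\mu_i\in C^+$ for $i\le q$. Lastly, make the perturbation of Proposition~\ref{prop:gen}. It changes these data arbitrarily little and does not affect the argument that follows.

\emph{The values $\tau\in T$.} Here different pairs and different letters $\bullet$ do not interact. The $i$th two marked points give exactly one connection, at $\tau\approx\mu_i$. For $j\le p$, the return map of $\bar I_j$ to $C^+$ is
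\[
G_\tau(y)=f(y)+\tau\qquad\text{or}\qquad G_\tau(y)=f\bigl(f(y)+\tau\bigr)+\tau ,
\]
on the torus and the Klein bottle respectively. On the interval where it is defined, it is an increasing contraction with $\partial_\tau G_\tau>1/2$. For $|\tau|\le\eta$ it is defined on all of $\bar I_j$, and its image is very close to $\psi_j(\tau)$. Cycles and loops correspond to its periodic points, which are necessarily fixed. The left endpoint of $I_j$ is fixed for a unique value $\alpha_j^*\approx\alpha_j$, and the right endpoint for a unique value $\beta_j^*\approx\beta_j$. There are no fixed points for $\tau\notin[\alpha_j^*,\beta_j^*]$.

For $\alpha_j^*<\tau<\beta_j^*$ we have $G_\tau(\bar I_j)\subset I_j$, so there is one hyperbolic cycle and no connection. At $\alpha_j^*$ and $\beta_j^*$ one side of the band forms a two-sided loop, and the unstable separatrix of the opposite side winds onto it. The other unstable separatrix of the saddle of the loop goes to a sink, so these fields are elementary. By Proposition~\ref{prop:elem}, they give the letters $L$ and $R$ respectively.

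By the choice of $\eta$, any other connection for the $j$th pair with $|\tau|\le\eta$ requires $G_\tau(\bar I_j)$ to contain an endpoint of $I_j$. This happens only in a tiny left neighborhood of $\alpha_j^*$ and a tiny right neighborhood of $\beta_j^*$. For $\tau\in T$ with $|\tau|>\eta$, only connections between different saddles are possible.

\emph{The values $\tau\notin T$.} Only one pair of sites is joined. A trajectory can therefore cross $A$ twice only if some band is mapped back to its own entrance. On the torus this is impossible. On the Klein bottle the corresponding return map is a decreasing contraction of an interval. Its only possible periodic point is a fixed one, which gives a hyperbolic cycle or a one-sided loop. So all bifurcations here are of type $\bullet$.

In all cases, a trajectory that crosses $A$ infinitely many times tends to a cycle or a loop, so there is no nontrivial recurrence. Hence the limit family is tame on $[-\eta,1-\eta]$. Its word is $\wa$ with some additional letters $\bullet$, placed immediately before an $L$, immediately after an $R$, or at the end. Those at the end come before the first $L$ of the next period, with only letters $\bullet$ in between. Since a point placed before a block $L$ or after a block $R$ is absorbed by that block, the germ is $\Gamma(\wa)$. By Proposition~\ref{prop:germ}, it is robust.

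\subsection{The case of an arbitrary surface}

Every remaining surface in Theorem~\ref{thm:real} is the connected sum of the torus and a closed surface $M'$. We follow~\cite{Sh}. On $M'$ take a Morse--Smale field with an attracting cycle that bounds a disk containing only a source. Remove a small neighborhood of this source, remove a small neighborhood of a sink in $Y$, and glue the two surfaces together with their fields. The trajectories that used to tend to the sink now tend to the attracting cycle, and no separatrix from $M'$ enters $Y$. So the limit family is still tame and has the same word.

It remains to consider words without $L$ and $R$, which give $\Gamma(\varnothing)$ and $\Gamma(\bullet)$. These germs are robust on \emph{every} surface. Indeed, take a Morse--Smale field with a sink, and replace a neighborhood of the sink by a disk with an attracting weak focus, or by a disk with a parabolic cycle onto which separatrices wind from both sides. Do this without creating connections, and apply Proposition~\ref{prop:elem}.

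\subsection{Germs of bifurcation diagrams}

In $K(L\bullet^kR)$, the number of points between two consecutive accumulation points is alternately $k$ and infinite. So $k$ is an invariant of the germ. This proves Theorem~\ref{thm:real}, up to the three postponed propositions.

\begin{rem}
Suppose that a word contains $L$ or $R$. Regard it as cyclic, and repeatedly delete each $\bullet$ that immediately precedes an $L$ or follows an $R$. The reduced word records the side from which each accumulation point is approached and the finite numbers of points between consecutive accumulation points. Hence two such words give equivalent germs exactly when some powers of their reduced words are cyclic shifts of each other. In particular, an unbalanced word never gives the same germ as a balanced one.
\end{rem}

\subsection{Proof of Proposition~\ref{prop:pass}}\label{sect:pass}

Let $P$ be the Poincar\'e map of $W$ on a segment transverse to $\gamma$. After affine changes of the coordinate and the parameter, which depend continuously on $W$, the parabolic point is at $x=\e=0$ and
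\[
P(x,\e)=x+\rho^2+O(\rho^3),\qquad \rho=\sqrt{x^2+\e},\quad \e\ge0 .
\]
All constants below are uniform in $W$ near $V$.

The map $(x,\e)\mapsto(P(x,\e),\e)$ has a unipotent linear part, so its Taylor series is the time-one map of a formal vector field with zero $\e$-component. Let $X(x,\e)\,\partial_x$ be the Taylor polynomial of degree three of this field, and let $g$ be its time-one map. Then $X=\rho^2+O(\rho^3)$, and the $3$-jet of $P-g$ at the origin vanishes. Fix a small $\delta>0$ and put
\[
t^\pm(x,\e)=\int_{\pm\delta}^x\frac{d\xi}{X(\xi,\e)},\qquad \tau(\e)=t^--t^+,\qquad e=\int_{g(x)}^{P(x)}\frac{d\xi}{X(\xi,\e)} .
\]
Then $t^\pm\circ P=t^\pm+1+e$. For all $i,j\ge0$ and $\e>0$, differentiation gives
\[
|\partial_x^i\partial_\e^je|\le C_{ij}\,\rho^{2-i-2j},\qquad |\partial_\e^jt^\pm|\le C_j\,\e^{-j-1/2},\qquad -\tau'(\e)\asymp\e^{-3/2}.
\]
So $\tau$ can be taken as the parameter, which defines $\theta_W(\tau)$, and $|d^j\e/d\tau^j|\le C_j\e^{1+j/2}$.

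Put $D_1=X\partial_x$ and $D_2=(d\e/d\tau)\,\partial_\e$. By these estimates, any composition of $D_1$ and $D_2$ gives $O(\rho^2)$ when applied to $e$ and $O(1)$ when applied to $D_2t^-$. In the coordinates $(t^-,\tau)$, the partial derivatives are $D_1$ and $D_2-(D_2t^-)D_1$. Therefore $e$ and all its derivatives in these coordinates are $O(\rho^2)=O(P(x)-x)$. Along an orbit segment contained in $[-d,d]$, the sum of the quantities $P(x)-x$ is at most $2d$. The chain rule and the discrete Gronwall inequality now show that for such a segment of any length $l$
\begin{equation}\label{eq:mid}
t^-\circ P^l=t^-+l+O(d),
\end{equation}
where the remainder is $O(d)$ together with its derivatives in $(t^-,\tau)$ up to any fixed order.

The same estimate, without derivatives in $\tau$, holds for $\e=0$ on each side of the fixed point. Hence for $W=V$ and $\e=0$ the limits
\[
\Phi^-=\lim_{k\to\infty}(t^-\circ P^k-k)\quad(x<0),\qquad
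\Phi^+=\lim_{k\to\infty}(t^+\circ P^{-k}+k)\quad(x>0)
\]
exist in $C^\infty$, have positive derivatives, and satisfy $\Phi^\pm\circ P=\Phi^\pm+1$. The circles $C^\pm$ are the orbit spaces of $P$ on the two sides of $0$, so $y=-\Phi^\pm \bmod 1$ are coordinates on them.

Consider a passage $x'=P^l(x)$ with $x$ in a fixed compact subset of $[-\delta,0)$ and $x'$ in a fixed compact subset of $(0,\delta]$. Given $d$, choose a large $k$ such that, for small $\e$ and $W$ close to $V$, the orbit lies in $[-d,d]$ except for its first and last $k$ points. By~\eqref{eq:mid},
\[
(t^+\circ P^{-k}+k)(x')=(t^-\circ P^k-k)(x)+l-\tau+O(d).
\]
For fixed $k$, as $W\to V$ and $\tau\to\infty$, the two functions in parentheses converge, with all derivatives in $x$ and $\tau$, to their counterparts for $V$ at $\e=0$. The latter are $O(d)$-close to $\Phi^+$ and $\Phi^-$. Since $d$ is arbitrary, $\Phi^+(x')=\Phi^-(x)+l-\tau+o(1)$ in $C^\infty$. The maps along trajectories between $C^\pm$ and the transverse segment also converge in $C^\infty$, and the proposition follows.

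\subsection{Proof of Proposition~\ref{prop:elem}}\label{sect:elem}

Put $v=v_{\theta_0}$. In each case we find the new trajectories of the fields $w_\theta$, for $(W,\theta)$ close to $(V,\theta_0)$, by means of Lemma~\ref{lem:loc}. We may reverse the time. Non-hyperbolic cycles will appear only in cases (b) and (e), so the assertion about homoclinic parabolic cycles needs attention only in case~(e).

\subsubsection*{Cases (a), (b), and (c)}

In case (a), let the nodal sector be attracting. All stable separatrices of $v$, including those of the saddle-node, come from hyperbolic repellers. This persists, also for the saddle born from the saddle-node, so there are no connections. Other new trajectories must pass repeatedly near the saddle-node and leave along its unstable separatrix. If this separatrix goes to a hyperbolic attractor, there are none. Otherwise it returns to the interior of the nodal sector; take a short transversal to it. While the saddle-node or the node born from it exists, it attracts the whole transversal. After they vanish, the return map is a strong contraction of the transversal into itself, because the divergence near the saddle-node is negative and the passage time is large. This gives one hyperbolic cycle.

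In case (b), let the degenerate object be attracting, and let $O$ be a small trapping neighborhood of it. New trajectories meet $O$, so they are the cycles of the local Andronov--Hopf or period-doubling bifurcation.

In case (c), $Z(v)$ consists of the saddles and the connection. The only possible new trajectory near this set is the continuation of the connection.

In all three cases transversality shows that the diagram of $W$ near $\theta_0$ is one point.

\subsubsection*{Case (d): the return map}

Let the trace be negative. Denote by $s$ the stable separatrix that forms the loop, and by $u$ the unstable separatrix of the same saddle that does not. All stable separatrices except $s$ come from hyperbolic repellers, so every connection of a nearby field ends along $s$.

Take a transversal $\Sigma$ to the loop; all new trajectories cross it. Choose a parameter-dependent coordinate $x$ on $\Sigma$ such that $s$ passes through $x=0$, points with small $x>0$ follow the loop after passing the saddle, and points with small $x<0$ follow $u$. The unstable separatrix that formed the loop returns to $\Sigma$ at a point $-\e$. By transversality, we can take $\e$ as the parameter. The return map is
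\[
F(x)=-\e\pm\Delta(x,\e),\qquad 0<x\le\delta,
\]
where $\Delta>0$, $\Delta_x>0$, and the sign is plus exactly when the loop is two-sided.

We need the standard fact that $\Delta$, $\Delta_x$, and $\Delta_\e$ tend to zero as $x\to0$, uniformly in $\e$ and $W$ (cf.\ \cite[Lemma~5]{IKS}). To see this, straighten the local separatrices and divide the field by a positive function. It becomes $\dot x=x$, $\dot y=-\lambda(x,y,\e)y$ with $\lambda\ge\lambda_0>1$. The passage from $(x,1)$ to the line $\{x=1\}$ takes time $\log(1/x)$. The variational equation for $\log y$ has coefficient $-y\lambda_y$, whose integral along the trajectory is bounded. This gives the bounds $O(x^{\lambda_0})$, $O(x^{\lambda_0-1})$, and $O(x^{\lambda_0}|\log x|)$ for the three functions. The same holds for the passage on the side $x<0$. Fix $\delta$ so small that $\Delta_x\le1/2$.

\subsubsection*{One-sided loops}

No trajectory winds onto a one-sided loop, so $Z(v)$ consists of the saddles and the loop. The separatrix $u$, and with it all points with small $x<0$, go to a hyperbolic attractor. For $\e>0$ the map $F$ is negative, and there are no new trajectories. For $\e<0$ it maps $(0,|\e|]$ into itself and is a contraction, so there is one hyperbolic cycle and no connection. The diagram is one point.

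\subsubsection*{Two-sided loops}

Each unstable separatrix of $v$, other than the loop, either tends to a hyperbolic attractor or winds onto the loop. In the latter case it meets $(0,\delta)$ at a point that depends smoothly on $\e$. If $u$ tends to an attractor, so do the points with small $x<0$. If $u$ winds onto the loop, we extend $F$ to small $x<0$ by following $u$ to a point $c\in(0,\delta)$. This branch $F_-$ has slope at most $1/2$ in absolute value, and $F_-(0^-)=c$. It is decreasing: otherwise a neighborhood of the unstable manifold would be a handle, and $v$ would belong to $\orc(M)$.

For $\e\le0$ the interval $(0,\delta]$ is invariant. The only new trajectory is a hyperbolic cycle if $\e<0$, and the loop if $\e=0$.

Let $\e>0$. Every point of $(0,\delta]$ moves to the left under $F$ until it reaches $(-\e,0]$. If $u$ tends to an attractor, the only possible new trajectory is a connection between another saddle and $s$.

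Suppose that $u$ winds onto the loop. Let $n$ be the first integer with $F^n(c)\le0$. Since $c$ is the leftmost point of $F_-([-\e,0])$, the map $H=F^n\circ F_-$ is defined on $[-\e,0]$, with $H(0)=F^n(c)$. It is decreasing, with slope at most $1/2$ in absolute value. Its image is $[a,b]$, where
\[
a=H(0)\in(-\e,0],\qquad b=H(-\e)\le a+\e/2 .
\]
For $x\in[a,0)$ we have $a<H(x)\le a/2<0$, so $H$ preserves $[a,0)$. If $b>0$ and $x\in(0,b]$, then $-\e<F(x)\le-\e+b/2<0$, and so $3b/4\le H(F(x))<b$. Thus $H\circ F$ preserves $(0,b]$. Both maps are decreasing contractions.

Hence, after one application of $H$, a trajectory either lands on $s$ or converges to a hyperbolic cycle without ever landing on $s$. The two unstable separatrices of our saddle arrive at $a$ and $b$, so a loop occurs only if $a=0$ or $b=0$. Its return map is then $H$ or $H\circ F$, so the loop is one-sided.

Consequently, for $\e>0$ the field is Morse--Smale or has exactly one connection, which is of type (c) or is a one-sided loop. We check that this connection is unfolded transversally. Let $x_0,\dots,x_l=0$ be the successive points at which it meets $\Sigma$, starting from $-\e$ or from its first point in $(0,\delta)$. Their derivatives in $\e$ satisfy
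\[
x_{j+1}'=F_\e(x_j)+F_x(x_j)\,x_j' .
\]
Here $x_0'$ and $F_\e$ are bounded and $|F_x|\le1/2$, so all $x_j'$ are bounded by one constant. At the last step $\Delta(x_{l-1},\e)=\e$. Hence $x_{l-1}\to0$ as $\e\to0$, and $x_l'=-1+o(1)\ne0$, uniformly in $W$.

By the cases already treated, the positive points of the diagram are isolated in it. As the diagram is closed, they can accumulate only to $\e=0$. If no separatrix winds onto the loop, there are no such points. If some separatrix does, count its turns before it first reaches $\{x\le0\}$. This number tends to infinity as $\e\to0$, and it can change only at a connection. So there are infinitely many connections, and the diagram is a block of type $L$ or $R$.

\subsubsection*{Case (e)}

We use the notation of Section~\ref{sect:limit}. No saddle of $v$ has both a stable separatrix that crosses $C^+$ and an unstable one that crosses $C^-$. Otherwise the trajectories in the hyperbolic sector between them would be homoclinic to $\gamma$. So each component of $Z(v)\setminus\operatorname{int}A$ is a saddle with some separatrix arcs, and misses one of the circles $C^\pm$. Hence no trajectory of a nearby field that stays close to $Z(v)$ can go from $C^+$ to $C^-$ outside $A$.

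By Lemma~\ref{lem:loc}, nearby fields have no homoclinic parabolic cycles. Moreover, when the cycle is absent, each new trajectory crosses $A$ exactly once. It is then a connection that continues an unstable separatrix of $v$ crossing $C^-$ and a stable one crossing $C^+$. There are finitely many such pairs. For each pair, Proposition~\ref{prop:pass} shows that the splitting on $C^+$ is $\tau+\mathrm{const}$ modulo $1$, up to a $C^1$-small error. Its zeros form a discrete unbounded set of values of $\tau$. So the diagram is a block of type $L$ or $R$ if there is such a pair, and a point otherwise. Proposition~\ref{prop:elem} is proved.

\subsection{Proof of Proposition~\ref{prop:gen}}\label{sect:gen}

Small perturbations outside $A$ keep $v_0$ quasi-generic, as noted in Section~\ref{sect:limit}, and do not change the coordinates on $C^\pm$. First make the traces of all saddles nonzero.

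Let $f$ be the partially defined map from $C^+$ to $C^-$ along trajectories outside $A$. Let $E^u\subset C^-$ and $E^s\subset C^+$ be the finite sets where the separatrices of $v_0$ cross these circles. For any circle diffeomorphism $h$ close to the identity, a small perturbation in a collar of $C^-$ outside $A$ moves each arrival point $y$ to $h(y)$. In the limit family, this amounts to replacing the transit map by $y\mapsto h(y)+\tau$.

Every non-hyperbolic cycle and every connection of $v^\tau$ crosses $A$, say $l$ times. A connection is a solution of the system
\[
y_1\in E^u,\qquad y_{i+1}=f(h(y_i)+\tau)\quad(1\le i<l),\qquad h(y_l)+\tau\in E^s .
\]
A non-hyperbolic cycle is a solution of
\[
y_{i+1}=f(h(y_i)+\tau)\quad(i\in\ZZ/l\ZZ),\qquad \prod_i f'(h(y_i)+\tau)\,h'(y_i)=\pm1 .
\]
In both cases the points $y_i$ are distinct, and there are $l+1$ equations in the $l+1$ unknowns $y_1,\dots,y_l,\tau$. Regard them as conditions on $\tau$ and the jets of $h$ at the points $y_i$. They are independent: they can be solved for $h(y_1),\dots,h(y_l)$ together with $y_1$ in the first case and $h'(y_1)$ in the second.

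The map that sends $(h,y_1,\dots,y_l,\tau)$ to this multijet and $\tau$ is a submersion. By the parametric transversality theorem, for a residual set of $h$ all solutions of these countably many systems have nonzero Jacobian with respect to the unknowns. In particular, there are only countably many solutions.

For a connection, the nonzero Jacobian means that the splitting has nonzero derivative in $\tau$. For a cycle with return map $G$ and multiplier $1$, it means $G_\tau G_{yy}\ne0$. For multiplier $-1$, it means that the multiplier has nonzero derivative in $\tau$. In the last case, the vanishing of the cubic term of $G\circ G$ is one more independent equation, solvable for $h'''(y_1)$. Two simultaneous degeneracies involve disjoint sets of points $y_i$, and again give one more independent equation than there are unknowns. For a residual set of $h$ these overdetermined systems have no solutions. This proves the proposition and completes the proof of Theorem~\ref{thm:real}.

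\section{Proof of Theorem~\ref{thm:class}}

\subsection{The sphere and the projective plane}

The class $\orc(M)$ is empty on all three surfaces of the theorem, since they contain no handle. On the sphere and the projective plane there are no homoclinic parabolic cycles either. So every nondegenerate family on these two surfaces is tame. It has a neighborhood in which all diagrams are unions of blocks that spell one and the same word. Their germs are $\Gamma(\varnothing)$ and $\Gamma(\bullet)$. By Theorem~\ref{thm:sot}, the union of these neighborhoods is open and dense.

\subsection{Limit families on the Klein bottle}

From now on $M$ is the Klein bottle. Let $V$ transversally unfold a quasi-generic field $v_0$ with a homoclinic parabolic cycle, and let $A$ be as in Section~\ref{sect:limit}.

\begin{lem}\label{lem:sep}
Let $w$ be a field of the limit family or a field close to $v_0$. Then every two-sided cycle or loop of $w$ that is not contained in $A$ separates $M$.
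\end{lem}

\begin{proof}
Cutting the Klein bottle along a two-sided non-separating simple closed curve gives an annulus, whose boundary circles are glued back with a flip. So twice the class of such a curve is zero in $H_1(M,\ZZ)$. Also, the closure of $M\setminus A$ is an annulus, and $w$ has a trajectory arc that crosses it from $C^+$ to $C^-$.

A cycle or loop that is disjoint from $A$ misses this arc, and therefore bounds a disk. A cycle or loop that meets $A$ and is not contained in it crosses $C^-$, always in the same direction. Its intersection number with the co-oriented circle $C^-$ is nonzero, so its homology class has infinite order. If it is two-sided, it must therefore separate.
\end{proof}

Thus fields close to $v_0$ have no homoclinic parabolic cycles except the continuation of the given one, and the limit family has none at all. After the perturbation of Proposition~\ref{prop:gen}, the limit family is therefore tame on some segment $[\tau_0,\tau_0+1]$.

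\subsection{The balance condition}

\begin{prop}\label{prop:bal}
If this limit family is tame on $[\tau_0,\tau_0+1]$, then its word is balanced.
\end{prop}

\begin{proof}
The singular points of $v^\tau$ are hyperbolic and do not depend on $\tau$. If $v^\tau$ is Morse--Smale, call two saddles equivalent when no cycle separates them, and let $\nu(\tau)$ be the number of classes. By Lemma~\ref{lem:sep} all two-sided cycles separate $M$, while one-sided cycles separate nothing. The function $\nu$ is locally constant outside the diagram, and $\nu(\tau_0)=\nu(\tau_0+1)$.

We compare the values of $\nu$ at the ends of a small segment around a bifurcation value $\tau_1$. The hyperbolic cycles of $v^{\tau_1}$ persist and keep separating the same saddles, so only new cycles matter. They were found in Section~\ref{sect:elem}. A connection of type (c) produces none. A one-sided loop produces a one-sided cycle. A period doubling produces a cycle that bounds a M\"obius band without singular points. In these cases the letter is $\bullet$, and $\nu$ does not change.

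Now let the degeneracy be a parabolic cycle or a two-sided loop $\sigma$. Since $\sigma$ separates, a loop $\sigma$ cannot be approached by another separatrix of its own saddle. So new cycles exist on only one side of $\tau_1$: one cycle near a loop, or two near a parabolic cycle. Let $D$ be the component containing $\sigma$ of the complement to the hyperbolic cycles of $v^{\tau_1}$. The curve $\sigma$ cuts $D$ into two parts. We count the saddle of a loop with the part that contains its other two separatrices. Passing to the side with the new cycles increases $\nu$ by one if both parts contain saddles, and leaves it unchanged otherwise.

Let $D'$ be a part from which trajectories wind onto $\sigma$, say in forward time. We claim that $D'$ contains a saddle exactly when a separatrix winds onto $\sigma$ from $D'$. If there is such a separatrix, its saddle lies in $D'$. Suppose that there is none, and take a closed transversal $C\subset D'$ near $\sigma$. In backward time, each point of $C$ tends to a hyperbolic repeller. The basins are open and disjoint and $C$ is connected, so this is the same repeller for all points. The trajectories through $C$ then fill an open cylinder whose boundary lies in the union of $\sigma$ and this repeller. So $D'$ is this cylinder, with the repeller added if it is a source, and $D'$ contains no saddles.

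Comparing the claim with Proposition~\ref{prop:elem}, we see that $\nu$ jumps exactly at the letters $L$ and $R$, and that it is larger on the side without the sequence. So, as $\tau$ grows, each $L$ raises $\nu$ by one and each $R$ lowers it by one. The total change over a period is zero.
\end{proof}

\subsection{The open and dense set}

Let $V$ be a nondegenerate family on the Klein bottle. By Proposition~\ref{prop:elem}, Lemma~\ref{lem:sep}, and compactness, it has homoclinic parabolic cycles at only finitely many values $\theta_1,\dots,\theta_k$. For the same reasons, the only homoclinic parabolic cycles in families close to $V$ are their continuations.

Apply Proposition~\ref{prop:gen} near each $\theta_i$. We get a family $V'$, arbitrarily close to $V$, whose $k$ limit families are tame. Their words $\wa_i$ are balanced by Proposition~\ref{prop:bal}. Proposition~\ref{prop:germ} gives disjoint segments $\Theta_i\ni\theta_i$ and a neighborhood of $V'$ in which the part of each diagram that lies in $\Theta_i$ is equivalent to $K(\wa_i)$.

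By Theorem~\ref{thm:sot}, this neighborhood contains a nondegenerate family $V''$ arbitrarily close to $V'$. The family $V''$ is tame on each segment complementary to the $\Theta_i$. Hence all families close to $V''$ have equivalent diagrams, and each germ of these diagrams is $\Gamma(\varnothing)$, $\Gamma(\bullet)$, or one of the $\Gamma(\wa_i)$. The union of such neighborhoods is the required open and dense set. Theorem~\ref{thm:class} is proved.

An open and dense set meets every nonempty open set, so every robust germ on our three surfaces is among those listed in Theorem~\ref{thm:class}. Together with Theorem~\ref{thm:real} and the robustness of $\Gamma(\varnothing)$ and $\Gamma(\bullet)$ on every surface, this gives the Corollary.

\end{document}
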